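\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Exact correspondences between quintessence quantum cosmology and Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Majorana quantum cosmology of a Friedmann--Robertson--Walker Universe is known to correspond approximately to Maxwell equations when the quintessence potential is constant. We construct two correspondences which are exact for every potential and every spatial curvature. The first one uses a passive nonmagnetic dielectric, modulated in space and time, in which the electromagnetic energy measures the cosmological probability. We prove that its modulation in time can be removed exactly when the minisuperspace metric has a non-null Killing vector, and its conductivity exactly when there is a timelike one. The second correspondence holds at a fixed frequency in a static, lossless and reciprocal hyperbolic medium, whose parameters are found in closed form.
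\end{abstract}

\maketitle

\section{Introduction}

This article shows that the spinor quantum cosmology of a quintessence field with an arbitrary potential is exactly equivalent to the propagation of electromagnetic waves in a suitable medium.

Hojman and Asenjo \cite{HA} quantized a Friedmann--Robertson--Walker (FRW) Universe with quintessence as a relativistic spin particle, obtaining a Majorana equation on minisuperspace. They later related that equation to Maxwell equations in a weakly inhomogeneous medium \cite{AH}. That correspondence requires a constant potential, which must be negative in a flat Universe. It also requires a small material contrast and the neglect of a derivative term. The two approximations can be avoided with a known exact reduction of Maxwell equations in a static stratified medium \cite{KR,KKT}. But a nonconstant potential makes the mass term depend on both minisuperspace coordinates, and that reduction then no longer applies.

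We solve the general problem in three steps. In Sec.~III every potential is realized in an isotropic, nonmagnetic, Ohmic dielectric. In Sec.~IV we find necessary and sufficient conditions for dispensing with conduction or with modulation in time, even when bianisotropic media and both polarizations are allowed. In Sec.~V we show that these obstructions disappear at a fixed frequency, where a static lossless metamaterial realizes every potential.

\section{Quantum cosmology with an arbitrary potential}

Consider a FRW Universe with scale factor $a$, curvature $k=0,\pm1$, and a quintessence field $\phi$. Its potential $V$ is smooth and includes the cosmological constant ($8\pi G=c=\hbar=1$). In terms of $\xi=\ln(2\sqrt6\,a^{3/2}/3)$ and $\theta=\sqrt{3/8}\,\phi$, the classical solutions are geodesics of the metric \cite{HA,AH}
\begin{eqnarray}
g&=&U\,(d\theta^2-d\xi^2)\, ,\nonumber\\
U&=&3\left(\frac38\right)^{1/3}k\,e^{8\xi/3}-\frac38\,V e^{4\xi}\, .
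\label{metric}
\end{eqnarray}
We work in a region where $U\neq0$, and put $\Omega=\sqrt{|U|}$. Let $(T,X)=(\theta,\xi)$ if $U>0$, and $(T,X)=(\xi,\theta)$ if $U<0$. The second case includes flat Universes with positive dark energy. In both cases $g=\Omega^2(dT^2-dX^2)$.

The quantum equation of Ref.~\cite{HA} is the Dirac equation of unit mass on $g$. This equation is meaningful for every $V$, and we take it as the definition of the model. For the rescaled real spinor $\Phi=\sqrt\Omega\,\Psi=(\varphi_+,\varphi_-)^{\mathsf T}$ it reads
\begin{equation}
\partial_T\varphi_\mp=(\partial_X\pm\Omega)\,\varphi_\pm\, .
\label{majorana}
\end{equation}
When $V$ is constant and $U>0$, this is the supersymmetric equation treated in Ref.~\cite{AH}. Here $\Omega$ may depend on both $T$ and $X$.

Introduce $u=(X+T)/2$ and $v=(X-T)/2$, so that $\partial_{u}=\partial_X+\partial_T$, $\partial_{v}=\partial_X-\partial_T$ and $g=-4\Omega^2du\,dv$. With $p=\varphi_--\varphi_+$ and $q=\varphi_-+\varphi_+$, Eq.~\eqref{majorana} becomes
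\begin{equation}
p_u=\Omega\, q\, ,\qquad q_v=\Omega\, p\, ,
\label{null}
\end{equation}
where the subscripts $u,v$ denote derivatives. Probability is conserved because the one-form
\begin{equation}
j=q^2du+p^2dv=\Phi^{\mathsf T}\Phi\,dX+2\varphi_+\varphi_-\,dT
\label{current}
\end{equation}
is closed.

Two elementary properties will be needed. First, the values of $p$, $q$, $p_v$ and $q_u$ at a given point can be prescribed freely, by choosing Cauchy data on a line of constant $T$. Second, Eqs.~\eqref{null} and \eqref{current} keep their form under increasing changes of coordinates $\tilde u(u)$, $\tilde v(v)$, with
\begin{equation}
\tilde p=\frac{p}{\sqrt{\tilde v'}}\, ,\qquad
\tilde q=\frac{q}{\sqrt{\tilde u'}}\, ,\qquad
\tilde\Omega=\frac{\Omega}{\sqrt{\tilde u'\tilde v'}}\, .
\label{conformal}
\end{equation}

\section{Correspondence to Maxwell equations in a conducting dielectric}

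Take fields ${\bf E}=E(t,z)\hat e_y$ and ${\bf B}=B(t,z)\hat e_x$ in a medium with $\mu=1$, permittivity $\epsilon(t,z)$ and conductivity $\sigma(t,z)$. The divergence equations hold identically, and the remaining ones are
\begin{equation}
\partial_tB=\partial_zE\, ,\qquad
\partial_t(\epsilon E)+\sigma E=\partial_zB\, .
\label{maxwell}
\end{equation}
We shall build the laboratory coordinates and the medium from one positive solution of Eq.~\eqref{null}.

Suppose first that $\Omega\geq0$ is smooth on a half-plane $X\geq X_0$. Let $(p_0,q_0)$ be the solution with $p_0=q_0=1$ on $X=X_0$. It obeys the Volterra equations
\begin{eqnarray}
p_0&=&1+\int_{X_0}^X(\Omega q_0)(T-X+X',X')\,dX'\, ,\nonumber\\
q_0&=&1+\int_{X_0}^X(\Omega p_0)(T+X-X',X')\,dX'\, .
\label{volterra}
\end{eqnarray}
On any compact characteristic triangle, the $m$th term of their iteration series is bounded by $[(X-X_0)\max\Omega]^m/m!$. The series therefore converges to the smooth solution on the whole half-plane. All its terms are nonnegative, so $p_0,q_0\geq1$.

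The probability current of this solution is closed, and it defines a function $z$ by
\begin{equation}
dz=q_0^2\,du+p_0^2\,dv\, ,\qquad z|_{X=X_0}=0\, .
\label{z}
\end{equation}
To define the time, consider the curves $q_0^2\,du=p_0^2\,dv$. Along them
\begin{equation}
\frac{dT}{dX}=\frac{p_0^2-q_0^2}{p_0^2+q_0^2}\, ,\qquad
\frac{dz}{dX}=\frac{2p_0^2q_0^2}{p_0^2+q_0^2}\geq1\, .
\label{curves}
\end{equation}
Since $|dT/dX|<1$, these curves exist for all $X\geq X_0$, and exactly one of them joins each point to the line $X=X_0$. Let $t$ be the value of $T$ at which it meets that line. The flow of a differential equation is a diffeomorphism, so $(t,X)$ are global coordinates and $\partial_Tt>0$. By the second relation in \eqref{curves}, $(t,z)$ then maps the half-plane diffeomorphically onto $z\geq0$. As $t$ is constant on the curves,
\begin{equation}
dt=n\,(q_0^2\,du-p_0^2\,dv)
\label{t}
\end{equation}
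for a smooth function $n>0$, which will be the refractive index.

Equations \eqref{z} and \eqref{t} give
\begin{equation}
\partial_u=q_0^2(\partial_z+n\partial_t)\, ,\qquad
\partial_v=p_0^2(\partial_z-n\partial_t)\, .
\label{derivs}
\end{equation}
The form \eqref{t} is closed, so that
\begin{equation}
q_0^2n_v+p_0^2n_u+4n\Omega p_0q_0=0\, .
\end{equation}
By Eq.~\eqref{derivs}, this says that
\begin{equation}
\partial_z\ln n=-2\kappa\, ,\qquad \kappa\equiv\frac{\Omega}{p_0q_0}\, .
\label{kappa}
\end{equation}

Now let $(p,q)$ be any pair of functions, and set $P=p/p_0$, $Q=q/q_0$. Equation \eqref{null} is equivalent to
\begin{eqnarray}
(\partial_z+n\partial_t)P&=&\kappa\,(Q-P)\, ,\nonumber\\
(\partial_z-n\partial_t)Q&=&\kappa\,(P-Q)\, .
\label{PQ}
\end{eqnarray}
Define the fields by the invertible relation
\begin{equation}
E=\frac{1}{2n}\left(\frac{q}{q_0}-\frac{p}{p_0}\right) ,\quad
B=\frac12\left(\frac{q}{q_0}+\frac{p}{p_0}\right) .
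\label{dictionary}
\end{equation}
The difference of Eqs.~\eqref{PQ} is $\partial_z(nE)-n\partial_tB=-2\kappa nE$. By Eq.~\eqref{kappa}, this is Faraday's law. Their sum is $\partial_zB=n\,\partial_t(nE)$, which is Amp\`ere's law for
\begin{equation}
\epsilon=n^2\, ,\qquad \mu=1\, ,\qquad \sigma=-\tfrac12\,\partial_t\epsilon\, .
\label{medium}
\end{equation}
Thus Eqs.~\eqref{null} and \eqref{maxwell} are equivalent. Besides, from $dz+dt/n=2q_0^2du$ and $dz-dt/n=2p_0^2dv$ we get
\begin{equation}
\tfrac12(\epsilon E^2+B^2)\,dz+EB\,dt=\tfrac12\,j\, .
\label{energy}
\end{equation}
The left-hand side is the electromagnetic energy current. It is conserved because the Joule heat $\sigma E^2$ equals the work $-\frac12E^2\partial_t\epsilon$ done by the modulation.

It remains to make the medium passive. The derivation of Eqs.~\eqref{derivs}--\eqref{energy} uses only Eqs.~\eqref{z} and \eqref{t}. It is therefore unchanged if $t$ is replaced by $\tilde t$, with $d\tilde t/dt=Ce^{-\Gamma t}$, provided that $n$ is replaced by $Ce^{-\Gamma t}n$. Given a compact set, choose $\Gamma\geq\max\partial_t\ln n$ on it, and then choose $C$ large. The new index is at least $1$ and does not increase with time, so $\epsilon\geq1$ and $\sigma\geq0$ on that set.

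Finally, consider any compact subset of a region where $U$ has a fixed sign. Multiply $\Omega$ by a nonnegative smooth cutoff, supported in the region and equal to $1$ near that subset. The above construction applies to the product, and we have proved our first result.

{\it For every $V$ and $k$, on every compact subset of a region where $U\neq0$, the Majorana quantum cosmology is exactly equivalent to Maxwell equations in the nonmagnetic medium \eqref{medium}, with $\epsilon\geq1$ and $\sigma\geq0$. The fields are given pointwise by Eq.~\eqref{dictionary}, and the probability crossing any curve is twice the electromagnetic energy crossing its image.}

When $\Omega$ depends only on $X$, one can use instead $p_0=q_0=e^{\lambda}$, with $\lambda=\int\Omega\,dX$. Then $t=T$, $dz=e^{2\lambda}dX$ and $n=e^{-2\lambda}$, so the medium is static and $\sigma=0$. The symmetry $\varphi_+\leftrightarrow\varphi_-$, $\Omega\rightarrow-\Omega$ of Eq.~\eqref{majorana} gives the mirror version
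\begin{eqnarray}
&&dz=e^{-2\lambda}dX\, ,\qquad \epsilon=e^{4\lambda}\, ,\nonumber\\
&&E=e^{-\lambda}\varphi_-\, ,\qquad B=e^{\lambda}\varphi_+\, .
\label{static}
\end{eqnarray}
This special case is the known static reduction \cite{KR,KKT}. It covers the model of Ref.~\cite{AH} for all values of $\lambda$. If one keeps $z=X$, it takes the form $\epsilon=1/\mu=e^{2\lambda}$. The profile $\epsilon\approx1+\lambda$ of Ref.~\cite{AH} has half of this contrast, because of the term $\lambda\,\partial_z\Phi$ neglected there.

\section{Correspondence to static or nonconducting media}

We now ask when conduction and modulation are really needed. To obtain a strong answer, we allow any nondispersive planar medium of positive energy, with $N=1$ or $N=2$ polarizations. Let $w$ collect the $2N$ transverse components of $({\bf D},{\bf B})$, with $D_z=B_z=0$, and let $Mw$ collect those of $({\bf E},{\bf H})$. Maxwell equations are
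\begin{equation}
\partial_tw+\Sigma w=\partial_z(JMw)\, .
\label{general}
\end{equation}
Here $M(t,z)$ is symmetric and positive definite, and it may contain anisotropic and magnetoelectric terms. The matrix $\Sigma(t,z)$ describes conduction. The constant matrix $J$ comes from the curl. It is symmetric, has signature $(N,N)$, and satisfies $J^2=1$. The medium is called static if $M$ and $\Sigma$ do not depend on $t$, and nonconducting if $\Sigma=0$.

We compare Eq.~\eqref{general} with $N$ copies of Eq.~\eqref{null}, so that $p,q\in\mathbb R^N$. For $N=2$ this is the complex Dirac equation. By a correspondence we mean any smooth local change of coordinates $(u,v)\rightarrow(t,z)$, together with a relation
\begin{equation}
w=L_1p+L_2q
\label{L}
\end{equation}
that carries solutions onto solutions, where $L=(L_1\;L_2)$ is a smooth invertible matrix field. We recall that $K=K^u\partial_u+K^v\partial_v$ is a Killing vector of $g$ when
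\begin{equation}
K^u_v=K^v_u=0\, ,\qquad (\Omega^2K^u)_u+(\Omega^2K^v)_v=0\, ,
\label{killing}
\end{equation}
and that it is timelike when $K^uK^v<0$.

Suppose that a correspondence exists. In terms of $\varpi=w\,dz+JMw\,dt$, Eq.~\eqref{general} reads $d\varpi=-\Sigma w\,dt\wedge dz$. The coefficients of the free quantities $p_v$ and $q_u$ in this equation must vanish, so that
\begin{equation}
(z_u+t_uJM)L_1=0\, ,\quad (z_v+t_vJM)L_2=0\, .
\label{char}
\end{equation}
If one of $t_u,z_u$ vanished, so would the other, and the coordinates would be singular. The same holds for $t_v,z_v$. Hence $c_1=z_u/t_u$ and $c_2=z_v/t_v$ are finite and nonzero, and they are different because the Jacobian does not vanish. Equations \eqref{char} become $ML_i=-c_iJL_i$. As $M$ is symmetric, $L_1^{\mathsf T}JL_2=0$. As $M$ is positive, both matrices $L_i^{\mathsf T}JL_i$ are definite. Their signs are opposite, because $J$ has signature $(N,N)$.

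Consider first a nonconducting medium. By Eq.~\eqref{char}, $\varpi=Y_2q\,du+Y_1p\,dv$, where $Y_1=t_v(c_2-c_1)L_1$ and $Y_2=t_u(c_1-c_2)L_2$. The condition $d\varpi=0$ gives
\begin{equation}
\partial_uY_1=\Omega Y_2\, ,\qquad \partial_vY_2=\Omega Y_1\, .
\label{Y}
\end{equation}
Write $\langle Y,Y'\rangle=Y^{\mathsf T}JY'$ and $S_i=\langle Y_i,Y_i\rangle$. The matrices $S_1$ and $S_2$ are definite with opposite signs, and $\langle Y_1,Y_2\rangle=0$. Equation \eqref{Y} then shows that $\partial_uS_1=\partial_vS_2=0$. Differentiating $\langle Y_1,Y_2\rangle=0$, we find
\begin{equation}
\langle Y_1,\partial_uY_2\rangle=-\Omega S_2\, ,\quad
\langle\partial_vY_1,Y_2\rangle=-\Omega S_1\, .
\label{first}
\end{equation}
We differentiate the first of these with respect to $v$, and use $\partial_u\partial_vY_2=\Omega_uY_1+\Omega^2Y_2$, to get
\begin{equation}
\langle\partial_vY_1,\partial_uY_2\rangle=-\Omega_uS_1-\Omega_vS_2\, .
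\label{second}
\end{equation}
On the other hand, the columns of $Y_1$ and $Y_2$ form a basis, so that
\begin{equation}
J=JY_1S_1^{-1}Y_1^{\mathsf T}J+JY_2S_2^{-1}Y_2^{\mathsf T}J\, .
\end{equation}
Insert this in the left-hand side of Eq.~\eqref{second} and use Eq.~\eqref{first}. After multiplying by $S_1^{-1}$ on the left and by $S_2^{-1}$ on the right, we obtain
\begin{eqnarray}
\Omega_uS_2^{-1}+\Omega_vS_1^{-1}&=&\Omega\,S_1^{-1}\langle\partial_vY_1,Y_1\rangle S_1^{-1}\nonumber\\
&&+\,\Omega\,S_2^{-1}\langle Y_2,\partial_uY_2\rangle S_2^{-1}\, .
\end{eqnarray}
Add this equation to its transpose. The right-hand side becomes $-\Omega\,\partial_vS_1^{-1}-\Omega\,\partial_uS_2^{-1}$, and therefore
\begin{equation}
(\Omega^2S_2^{-1})_u+(\Omega^2S_1^{-1})_v=0\, .
\end{equation}
The diagonal entries $K^u=(S_2^{-1})_{11}$ and $K^v=(S_1^{-1})_{11}$ satisfy Eq.~\eqref{killing} and have opposite signs. Thus $g$ has a timelike Killing vector.

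Consider next a static medium, with any $\Sigma$, and let $K=\partial_t$. This vector is not null, since $K(z)=0$ while $z_u,z_v\neq0$. It maps solutions of Eq.~\eqref{general} to solutions. Hence
\begin{equation}
\hat p=Kp+C_{11}p+C_{12}q\, ,\quad \hat q=Kq+C_{21}p+C_{22}q
\end{equation}
solves Eq.~\eqref{null} whenever $(p,q)$ does, where the $C_{ij}$ are the blocks of $L^{-1}K(L)$. We have
\begin{equation}
(Kp)_u=K(\Omega q)+K^u_u\,\Omega q+K^v_u\,p_v\, .
\end{equation}
The terms in $Kq$ cancel from $\hat p_u=\Omega\hat q$, and the coefficients of $p_v$, $q_u$ and $q$ give
\begin{equation}
K^v_u=0\, ,\quad C_{12}=0\, ,\quad K(\ln\Omega)+K^u_u=C_{22}-C_{11}\, .
\end{equation}
In the same way, $\hat q_v=\Omega\hat p$ gives $K^u_v=0$ and $K(\ln\Omega)+K^v_v=C_{11}-C_{22}$. The sum of the two relations for $K(\ln\Omega)$ is Eq.~\eqref{killing}. Thus $g$ has a non-null Killing vector.

Conversely, let $K$ be a non-null Killing vector. The transformation \eqref{conformal} with $\tilde u'=1/|K^u|$ and $\tilde v'=1/|K^v|$ makes it a constant multiple of $\partial_T$ if it is timelike, and of $\partial_X$ if it is spacelike. In the first case $\Omega=\Omega(X)$, and the static nonconducting medium \eqref{static} applies. In the second case $\Omega=\Omega(T)$. Choose $\Theta=\int\Omega\,dT$ with values in $(0,\pi/2)$ near the given point, and define
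\begin{eqnarray}
&&t=-X\, ,\qquad dz=\sin2\Theta\,dT\, ,\nonumber\\
&&E=-q\cos\Theta-p\sin\Theta\, ,\nonumber\\
&&B\sin2\Theta=q\cos\Theta-p\sin\Theta\, .
\end{eqnarray}
Equation \eqref{null} is equivalent to
\begin{equation}
(q\cos\Theta)_v=(p\sin\Theta)_u=\Omega\,(p\cos\Theta+q\sin\Theta)\, .
\end{equation}
The difference and the sum of these two equations are Eqs.~\eqref{maxwell}, for the static passive medium
\begin{equation}
\epsilon=\frac{1}{\sin^22\Theta}\, ,\qquad \sigma=\frac{2\Omega}{\sin^32\Theta}\, .
\end{equation}
Both media are isotropic, so they also serve for $N=2$. This proves our second result.

{\it Near a given point, a correspondence with a nonconducting medium exists if and only if $g$ has a timelike Killing vector there. A correspondence with a static medium exists if and only if $g$ has a non-null Killing vector there. Whenever one of them exists, the medium can be chosen static, isotropic, nonmagnetic and passive.}

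For a flat Universe these conditions can be made explicit. The Eisenhart lift of the model is conformal to the product of $g$ with a line. A Killing vector of $g$ thus gives a conformal Killing vector of the lift, independent of the added coordinate. Chiba and Houri \cite{CH} showed that such a vector exists locally only if $V$ is an exponential (possibly constant) or, up to a shift of $\phi$,
\begin{equation}
V=V_0\,|\sinh\gamma\theta|^\nu\quad\mbox{or}\quad V=V_0\,(\cosh\gamma\theta)^\nu\, ,
\label{potentials}
\end{equation}
with $\gamma=4/(\nu+2)$ and $\nu\neq0,-2$.

For an exponential, $g$ is flat and has timelike Killing vectors. For the potentials \eqref{potentials}, put $\gamma\zeta_0=e^{\gamma\xi}\cosh\gamma\theta$ and $\gamma\zeta_1=e^{\gamma\xi}\sinh\gamma\theta$. Then
\begin{equation}
g=\tfrac38\,V_0\,|\gamma\zeta|^\nu\,(d\zeta_0^2-d\zeta_1^2)\, ,
\end{equation}
where $\zeta=\zeta_1$ in the first case and $\zeta=\zeta_0$ in the second. The curvature is proportional to $|\zeta|^{-2-\nu}$, so every Killing vector is tangent to the lines of constant $\zeta$.

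It follows that, for $k=0$ and $V>0$, nonconducting analogues exist precisely for the exponentials and the $\sinh$ family. The $\cosh$ family has static analogues, but they must conduct. For $V<0$ the two families exchange roles. Every other potential, including $\phi^2$, $\phi^4$ and the inverse powers, needs both conduction and modulation in time.

Spatial curvature matters even for a constant $V\neq0$. For $k\neq0$ the curvature of $g$ is proportional to $kVe^{20\xi/3}/U^3$, so every Killing vector is parallel to $\partial_\theta$. A static analogue always exists, but a nonconducting one exists only where $U>0$.

\section{Correspondence to Maxwell equations at a fixed frequency}

The obstructions of Sec.~IV concern media of positive energy, in which one minisuperspace coordinate becomes the laboratory time. At a single frequency, lossless media can have indefinite tensors \cite{SS}, and both coordinates can be represented in space. We show that this freedom suffices for every potential.

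Assume that $\Omega<\Omega_0$ for some constant $\Omega_0$. This is no restriction if $V$ is smooth on the whole real line. Indeed, $\Omega$ is then continuous on the plane. Choose a smooth function $m(r)\geq1$ that exceeds the maximum of $\Omega$ on the square $|u|,|v|\leq|r|$. Then $\Omega<m(u)m(v)$, and Eq.~\eqref{conformal} with $\tilde u'=m(u)^2$, $\tilde v'=m(v)^2$ gives $\tilde\Omega<1$ everywhere. We can therefore write
\begin{equation}
\Omega=\Omega_0\sin\chi\, ,\qquad 0<\chi<\pi/2\, .
\end{equation}

Identify $(x,y)=(X,T)$ with the cross-section of a medium that is uniform along $z$. Consider fields proportional to $e^{i(\beta z-\omega t)}$, with real nonzero $\beta$ and $\omega$. We take the real diagonal tensors
\begin{equation}
\omega\mu=-\omega\epsilon={\rm diag}(s,-s,h)\, ,
\label{hyperbolic}
\end{equation}
with
\begin{eqnarray}
s&=&-\beta\,\frac{1-\sin\chi}{1+\sin\chi}\, ,\nonumber\\
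h&=&-\frac{\cos\chi}{4\beta}\left(\chi_{xx}-\chi_{yy}+\Omega_0^2\sin\chi\cos\chi\right) .
\label{sh}
\end{eqnarray}
This medium is static, lossless and reciprocal, and it has no magnetoelectric coupling.

The equations $\nabla\times{\bf E}=i\omega\mu{\bf H}$ and $\nabla\times{\bf H}=-i\omega\epsilon{\bf E}$ imply the divergence equations. They decouple for ${\bf G}^\pm={\bf E}\pm{\bf H}$ as
\begin{equation}
\nabla\times{\bf G}^\pm=\pm i\omega\mu\,{\bf G}^\pm\, .
\end{equation}
Write the amplitude of ${\bf G}^+$ as $(if_1,if_2,\psi)$. The three components of its equation are
\begin{eqnarray}
&&\psi_y+\beta f_2=-sf_1\, ,\qquad \psi_x+\beta f_1=-sf_2\, ,\nonumber\\
&&\partial_xf_2-\partial_yf_1=h\psi\, .
\end{eqnarray}
The first two determine the transverse fields,
\begin{eqnarray}
f_1+f_2&=&-\frac{\psi_u}{\beta+s}=-\frac{1+\csc\chi}{2\beta}\,\psi_u\, ,\nonumber\\
f_1-f_2&=&-\frac{\psi_v}{\beta-s}=-\frac{1+\sin\chi}{2\beta}\,\psi_v\, .
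\label{transverse}
\end{eqnarray}
The third is $(f_1+f_2)_v-(f_1-f_2)_u=2h\psi$, that is,
\begin{equation}
(\psi_v\sin\chi)_u-(\psi_u\csc\chi)_v=4\beta h\,\psi\, .
\label{scalar}
\end{equation}

Now put $\psi=p/\cos\chi$, so that
\begin{eqnarray}
\psi_v\sin\chi&=&p_v\tan\chi+p\,\chi_v\tan^2\chi\, ,\nonumber\\
\psi_u\csc\chi&=&p_u(\tan\chi+\cot\chi)+p\,\chi_u\sec^2\chi\, .
\end{eqnarray}
The terms in $p_v$ and in $\chi_u\chi_v$ cancel from the left-hand side of Eq.~\eqref{scalar}, which becomes
\begin{equation}
-\cot\chi\,\left(p_{uv}-p_u\,\chi_v\cot\chi\right)-\chi_{uv}\,p\, .
\end{equation}
By Eq.~\eqref{sh}, the right-hand side is $-(\chi_{uv}+\Omega_0^2\sin\chi\cos\chi)\,p$. Since $\chi_v\cot\chi=\Omega_v/\Omega$, Eq.~\eqref{scalar} is equivalent to
\begin{equation}
\left(p_u/\Omega\right)_v=\Omega\,p\, .
\end{equation}
This is the system \eqref{null}, with $q=p_u/\Omega$. By Eq.~\eqref{transverse}, $q$ is a pointwise combination of the fields.

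For ${\bf G}^-$ the signs of $s$ and $h$ are reversed, which interchanges $u$ and $v$ in Eqs.~\eqref{transverse} and \eqref{scalar}. Therefore $G^-_z\cos\chi$ is the component $q$ of a second, independent solution of Eq.~\eqref{null}. We have proved our third result.

{\it For every $k$ and every smooth $V$ on the real line, the Majorana quantum cosmology on the whole of a region where $U\neq0$ is realized exactly by the static lossless medium \eqref{hyperbolic}--\eqref{sh}. The Maxwell fields with the given $\omega$ and $\beta$ are in one-to-one correspondence with pairs $(p^\pm,q^\pm)$ of complex solutions of Eq.~\eqref{null}, through}
\begin{equation}
E_z+H_z=\frac{p^+}{\cos\chi}\, ,\qquad E_z-H_z=\frac{q^-}{\cos\chi}\, .
\end{equation}
If $V$ is singular at some values of $\phi$, the same statement holds on every region where $U\neq0$ and $\Omega$ is bounded.

Probability is again measurable. Given a real solution $(p,q)$, set $\psi_1=p/\cos\chi$ and $\psi_2=q/\cos\chi$, and excite $G^+_z=\psi_1$ and $G^-_z=-i\psi_2$. The mean Poynting vector is ${\bf S}=\frac14{\rm Re}({\bf G}^-\times{\bf G}^{+*})$. By Eq.~\eqref{transverse}, the $du$ component of $8\beta(S_y\,dx-S_x\,dy)$ is
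\begin{equation}
(1+\sin\chi)\,\psi_1\partial_u\psi_2+(1+\csc\chi)\,\psi_2\partial_u\psi_1\, .
\end{equation}
Using $p_u=\Omega q$, this equals $\Omega_0q^2+\partial_u[(1+\sin\chi)\psi_1\psi_2]$. The $dv$ component follows by symmetry, and hence
\begin{equation}
8\beta\,(S_y\,dx-S_x\,dy)=\Omega_0\,j+d\left(\frac{pq}{1-\sin\chi}\right) .
\end{equation}
Up to end-point terms, the power crossing a line of constant $T$ is proportional to the cosmological probability on that line.

These constructions have several antecedents. Dividing a first-order system by a particular solution, as in Sec.~III, is an idea familiar from the theory of pseudoanalytic functions \cite{Bers}. Its hyperbolic version underlies the static reduction of Refs.~\cite{KR,KKT}. The telegraph equation is related to the Dirac equation by analytic continuation in Ref.~\cite{GJKS}, whereas no continuation is used here. Dirac forms of Maxwell equations at a fixed frequency, including media with $\epsilon=-\mu$, were studied in Refs.~\cite{Gonzalez,Horsley}. The use of a spatial direction of a hyperbolic medium as a time, for a Klein--Gordon field, goes back to Ref.~\cite{SN}. Approximate Dirac equations have been obtained for coupled waveguides \cite{Koke} and for media modulated in time \cite{Dixon}. To our knowledge, neither an exact Maxwell realization of an arbitrary mass $\Omega(T,X)$ nor the criteria of Sec.~IV have been given before.

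Our results do not cover the curves $U=0$, where the metric \eqref{metric} degenerates. The media of Secs.~III and IV are assumed to respond instantaneously, and the impossibility statements refer to pointwise invertible correspondences \eqref{L}. Within that scope, the Killing vectors of minisuperspace decide which kind of dielectric is required, and every quintessence potential has an exact electromagnetic analogue.

\end{document}
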